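\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{geometry}
\usepackage[colorlinks=false]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\m}{\boldsymbol{m}}
\newcommand{\w}{\boldsymbol{w}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\Hneq}{\mathcal{H}^1_{\neq}}
\newcommand*\diff{\mathop{}\!\mathrm{d}}

\title{Domain Walls in Notched Ferromagnetic Nanowires:\\ a Short Proof of Existence and Uniqueness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this article, we give a short proof of a theorem of C\^ote, Court\`es, Ferri\`ere, Godard-Cadillac and Privat: up to rotations, a ferromagnetic nanowire with one unimodal notch carries exactly one domain wall, which is also the only minimizer of the energy. A wall is obtained by minimizing on a bounded interval. We then show that the energy of any competitor exceeds that of any wall by a sum of two explicit squares. Uniqueness, minimality and symmetry all follow from this identity.

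The decay estimate in the original statement turns out to be false. We give counterexamples and replace it by a two-sided bound with the exact rate.
\end{abstract}

\section{Introduction}

\subsection{Presentation of the problem}

In a thin ferromagnetic wire, the magnetization prefers the two directions of the axis, and a domain wall is a layer in which it turns from one to the other. In a uniform wire such a layer can sit anywhere; a notch is meant to pin it. For a symmetric notch, Carbou and Sanchez~\cite{CS} constructed a wall by shooting and proved its stability. Ignat~\cite{Ig} proved uniqueness for very general cross sections when the center of the wall is prescribed. C\^ote, Court\`es, Ferri\`ere, Godard-Cadillac and Privat~\cite{CCFGP} then treated unimodal notches, with neither symmetry nor a prescribed center.

Our aim is to give an elementary proof of this last result. The only tools are the direct method on a bounded interval and the Cauchy--Lipschitz theorem.

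\subsection{The model and its energy}

Fix $s_0\in(0,1)$ and $a>0$. The wire is described by the area $s(x)$ of its cross section. The class $\mathscr{U}_a$ of \emph{unimodal notches} consists of the Lipschitz functions $s:\R\to[s_0,1]$ that equal $1$ outside $[-a,a]$, are non-increasing on $[-a,0]$ and are non-decreasing on $[0,a]$. The even elements of $\mathscr{U}_a$ form the class $\mathscr{A}_a$.

The magnetization $\m=(m_1,m_2,m_3)$ takes values in $\mathbb{S}^2$. With $(\e_1,\e_2,\e_3)$ the canonical basis, $\alpha>0$ and unit exchange length, it evolves by
\begin{equation}\label{eq:LLG}\tag{LLG}
\partial_t\m=-\m\times H-\alpha\,\m\times(\m\times H),\qquad
H=\frac1s\,\partial_x(s\,\partial_x\m)-m_2\e_2-m_3\e_3 .
\end{equation}
The associated energy is
\begin{equation*}
E_s(\m):=\frac12\int_\R\big(|\m'|^2+m_2^2+m_3^2\big)\,s\diff x .
\end{equation*}
We write $\mathcal{H}^1$ for the set of $\m\in H^1_{\rm loc}(\R,\mathbb{S}^2)$ of finite energy, and $\Hneq$ for the subset where $\m(\pm\infty)=\pm\e_1$. The equation, the energy and these sets are invariant under the rotations $R_\varphi$ of angle $\varphi$ about $\e_1$.

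\subsection{Domain walls and their profiles}

A steady state of~\eqref{eq:LLG} is a solution of $\m\times H=0$, that is, of $(s\,\m\times\m')'=s\,\m\times(m_2\e_2+m_3\e_3)$ in the sense of distributions. For $\theta\in H^1_{\rm loc}(\R)$, put
\begin{equation*}
\w_\theta:=(\sin\theta,\cos\theta,0).
\end{equation*}
Since $\w_\theta\times\w_\theta'=-\theta'\e_3$ and $\w_\theta\times\e_2=\sin\theta\,\e_3$, the map $\w_\theta$ is a steady state if and only if
\begin{equation}\label{eq:ode}
(s\theta')'+s\sin\theta\cos\theta=0 .
\end{equation}

\begin{definition}
A \emph{profile} is a solution $\theta\in H^1_{\rm loc}(\R)$ of~\eqref{eq:ode} with $\theta(\pm\infty)=\pm\frac\pi2$. As in~\cite{CCFGP}, a \emph{domain wall} is a local minimizer of $E_s$ of the form $R_\varphi\w_\theta$, where $\theta$ is a monotone profile.
\end{definition}

If $\theta$ solves~\eqref{eq:ode} on a closed interval, then $s\theta'$ is $\mathcal{C}^1$, so that $\theta'$ is locally Lipschitz. The Cauchy--Lipschitz theorem for the pair $(\theta,s\theta')$ gives:
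\begin{equation}\label{eq:CL}
\text{if $\theta'$ and $\cos\theta$ vanish at the same point, then $\theta$ is constant.}
\end{equation}
When $s\equiv1$, a profile is given by $\theta_*(x):=\arctan(\sinh x)$. It is an increasing bijection from $\R$ onto $(-\frac\pi2,\frac\pi2)$, and
\begin{equation}\label{eq:star}
\theta_*'=\cos\theta_*,\qquad \frac\pi2-|\theta_*(x)|=2\arctan e^{-|x|}.
\end{equation}

\subsection{The main result for a unimodal notch}

\begin{theorem}\label{th:main}
Let $s\in\mathscr{U}_a$ with $s\not\equiv1$.
\begin{itemize}
\item[(i)] There is exactly one profile $\theta_s$. The steady state $\w_s:=\w_{\theta_s}$ belongs to $\Hneq$ and is, up to the rotations $R_\varphi$, the only domain wall.
\item[(ii)] The function $\theta_s$ is increasing, its zero $x_0$ lies in $(-a,a)$, and
\begin{equation}\label{eq:decay}
\forall\,x\in\R,\qquad s_0\,e^{-|x-x_0|}\;\le\;\frac\pi2-|\theta_s(x)|\;\le\;2\,e^{-|x-x_0|}.
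\end{equation}
In particular, with $C=2e^{a/s_0}$,
\begin{equation}\label{eq:decayC}
\forall\,x\in\R,\qquad \Big||\theta_s(x)|-\frac\pi2\Big|\;\le\;C\exp\Big(-\int_0^{|x|}\frac{\diff y}{s(y)}\Big).
\end{equation}
\item[(iii)] If $s\in\mathscr{A}_a$, then $\theta_s(-x)=-\theta_s(x)$ for all $x$.
\item[(iv)] The minimizers of $E_s$ on $\Hneq$ are exactly the maps $R_\varphi\w_s$, $\varphi\in\R$.
\end{itemize}
\end{theorem}

This is \cite[Theorem~1]{CCFGP}, under the same hypotheses and with one necessary change. In that statement (we refer throughout to the arXiv version), \eqref{eq:decayC} is asserted with $C=\pi$. We do not prove this, because it is false: Remark~\ref{rem:false} shows that no constant independent of $a$ is admissible, even for symmetric notches.

In~\cite{CCFGP}, existence and symmetry come from a reduction to planar maps and a series of energy-decreasing transformations, including a symmetric rearrangement. Uniqueness comes from the mountain pass theorem, which requires the coercivity of the linearized operator, a path of low energy and a Palais--Smale condition. None of these steps is needed below. We attach to a profile the ratio $p=\theta'/\cos\theta$ and complete the square in the energy with $p$ as coefficient. What is left over is a second square, with weight $s(p^2-1)$, and unimodality makes this weight non-negative.

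Several ingredients have earlier sources. The inequality $\theta'^2\ge\cos^2\theta$, and the monotonicity argument based on it, are in \cite[Section~3.1]{CCFGP}, where the inequality feeds a stability analysis taken from~\cite{CS}; we reprove them in Lemma~\ref{lem:p}. The plan of proving uniqueness by showing that every solution is a strict global minimizer is that of Ignat~\cite{Ig}. His sum of squares, a Hardy decomposition, requires the competitor to have the same center as the wall. Completing the square with $p\equiv1$ is the classical argument of Bogomolny~\cite{Bo}. Position-dependent versions of it appear in field theory~\cite{AW,KKK}, where the energy is designed around a given coefficient so that only one square occurs. Our contribution is the two-square identity~\eqref{eq:identity}, which we have not found in the literature, together with the short route to existence.

Section~\ref{sec:exists} constructs a profile. Section~\ref{sec:unique} establishes the identity and deduces Theorem~\ref{th:main}. From now on, $s\in\mathscr{U}_a$ and $s\not\equiv1$.

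\section{Existence of a wall profile}\label{sec:exists}

Outside the notch, we shall use translates of $\theta_*$. The energy of these two tails depends only on $\theta(\pm a)$, so we replace them by boundary terms. No compactness issue at infinity is then left.

\begin{proposition}\label{prop:exists}
There exists a profile.
\end{proposition}

\begin{proof}
On $H^1(-a,a)$, consider
\begin{equation*}
J(\theta):=\frac12\int_{-a}^a\big(\theta'^2+\cos^2\theta\big)\,s\diff x+\sin\theta(-a)-\sin\theta(a).
\end{equation*}
Replacing $\theta$ by $\arcsin(\sin\theta)$ preserves $\sin\theta$ and $\cos^2\theta$, and does not increase $|\theta'|$. Hence $J$ has a minimizing sequence with values in $[-\frac\pi2,\frac\pi2]$. This sequence is bounded in $H^1$, so a subsequence converges weakly in $H^1$ and uniformly. By lower semicontinuity, the limit $\theta$ minimizes $J$ on all of $H^1(-a,a)$, and $|\theta|\le\frac\pi2$. Since $s(\pm a)=1$, the Euler--Lagrange equation is~\eqref{eq:ode} on $[-a,a]$, with the natural boundary conditions
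\begin{equation}\label{eq:bc}
\theta'(\pm a)=\cos\theta(\pm a).
\end{equation}
If $\cos\theta$ vanished at $a$ or at $-a$, then $\theta$ would be one of the constants $\pm\frac\pi2$ by~\eqref{eq:bc} and~\eqref{eq:CL}, and $J(\theta)$ would be $0$. This is impossible, because
\begin{equation*}
J(\theta)\le J(\theta_*)=\int_{-a}^a(s-1)\cos^2\theta_*\diff x<0 .
\end{equation*}
Thus $|\theta(\pm a)|<\frac\pi2$, and we can extend $\theta$ continuously to each half-line $\pm x\ge a$ by a translate of $\theta_*$. The derivatives match at $\pm a$ by~\eqref{eq:star} and~\eqref{eq:bc}, so the extension is a profile.
\end{proof}

\section{Uniqueness and minimality of the domain wall}\label{sec:unique}

\subsection{A first-order equation for profiles}

\begin{lemma}\label{lem:p}
Let $\theta$ be a profile. Then $\theta'>0$, $|\theta|<\frac\pi2$ and $\w_\theta\in\Hneq$. The continuous function $p:=\theta'/\cos\theta$ satisfies
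\begin{equation}\label{eq:p}
(sp)'=s\,(p^2-1)\sin\theta .
\end{equation}
Moreover, $p\ge1$ on $\R$, $p=1$ outside $(-a,a)$, and $p\not\equiv1$.
\end{lemma}

\begin{proof}
The function $h:=\theta'^2-\cos^2\theta$ is locally Lipschitz, and~\eqref{eq:ode} gives
\begin{equation*}
h'=-2\,\frac{s'}{s}\,\theta'^2\qquad\text{a.e.}
\end{equation*}
On each half-line $\pm x\ge a$, it is therefore constant. The constant is $\lim_{\pm\infty}\theta'^2$, which must be $0$ since $\theta$ is bounded. As $s$ is unimodal, $h$ is non-decreasing on $[-a,0]$ and non-increasing on $[0,a]$. Hence $h\ge0$ on $\R$.

A zero of $\theta'$ would thus be a zero of $\cos\theta$, which~\eqref{eq:CL} forbids. In view of the limits of $\theta$, we get $\theta'>0$ and $|\theta|<\frac\pi2$. So $p$ is well defined and positive, and $h=(p^2-1)\cos^2\theta$ shows that $p\ge1$, with equality outside $(-a,a)$. There, $\theta'^2=\cos^2\theta=(\sin\theta)'$ is integrable, so $\w_\theta\in\Hneq$.

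Inserting $s\theta'=sp\cos\theta$ in~\eqref{eq:ode} and dividing by $\cos\theta$ gives~\eqref{eq:p}. Finally, if $p\equiv1$, then~\eqref{eq:p} reads $s'=0$, contrary to $s\not\equiv1$.
\end{proof}

\subsection{The energy as a sum of two squares}

Let $V(\m):=\e_1-m_1\m$, the projection of $\e_1$ on the tangent plane to $\mathbb{S}^2$ at $\m$. The relation $\theta'=p\cos\theta$ gives $\w_\theta'=p\,V(\w_\theta)$. Since $V$ commutes with $R_\varphi$, all the maps $R_\varphi\w_\theta$ solve
\begin{equation}\label{eq:flow}
\m'=p\,V(\m).
\end{equation}

\begin{proposition}\label{prop:identity}
Let $\theta$ be a profile and $p=\theta'/\cos\theta$. For every $\m\in\Hneq$,
\begin{equation}\label{eq:identity}
E_s(\m)-E_s(\w_\theta)=\frac12\int_\R\Big(\big|\m'-p\,V(\m)\big|^2+(p^2-1)\,(m_1-\sin\theta)^2\Big)\,s\diff x .
\end{equation}
Consequently, the minimizers of $E_s$ on $\Hneq$ are exactly the maps $R_\varphi\w_\theta$.
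\end{proposition}

\begin{proof}
From $|\m|=1$ we get $\m'\cdot V(\m)=m_1'$ and $|V(\m)|^2=1-m_1^2=m_2^2+m_3^2$. Therefore
\begin{equation*}
|\m'|^2+m_2^2+m_3^2=\big|\m'-p\,V(\m)\big|^2+2p\,m_1'+(p^2-1)(m_1^2-1).
\end{equation*}
We multiply by $s$ and use $sp\,m_1'=(sp\,m_1)'-s(p^2-1)\,m_1\sin\theta$, which follows from~\eqref{eq:p}:
\begin{align*}
s\big(|\m'|^2+m_2^2+m_3^2\big)={}&s\,\big|\m'-p\,V(\m)\big|^2+s(p^2-1)(m_1-\sin\theta)^2\\
&+2(sp\,m_1)'-s(p^2-1)(1+\sin^2\theta).
\end{align*}
Integrate over $[-r,r]$ and let $r\to\infty$. Since $s=p=1$ outside $(-a,a)$ and $m_1(\pm\infty)=\pm1$, the second line contributes the number $4-\int_{-a}^a s(p^2-1)(1+\sin^2\theta)\diff x$, which does not depend on $\m$. Both squares vanish for $\m=\w_\theta$, so this number is $2E_s(\w_\theta)$. This proves~\eqref{eq:identity}.

As $p\ge1$, it follows that $\w_\theta$ and its rotations are minimizers. Conversely, if $\m$ is a minimizer, both terms of the integrand in~\eqref{eq:identity} vanish. The first one says that $\m$ solves~\eqref{eq:flow}. The second one, at a point $x_1$ where $p(x_1)>1$, gives $m_1(x_1)=\sin\theta(x_1)$, that is, $\m(x_1)=R_\varphi\w_\theta(x_1)$ for some $\varphi$. By the Cauchy--Lipschitz theorem for~\eqref{eq:flow}, $\m=R_\varphi\w_\theta$ on $\R$.
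\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main} (i), (iii) and (iv)]
Let $\theta_s$ be a profile given by Proposition~\ref{prop:exists}. By Lemma~\ref{lem:p}, it is increasing and $\w_s\in\Hneq$. Proposition~\ref{prop:identity} gives~(iv).

If $\theta$ is any profile, then $\w_\theta$ is also a minimizer by Proposition~\ref{prop:identity}, hence a rotation of $\w_s$. Thus $\sin\theta=\sin\theta_s$, and $\theta=\theta_s$ because both take values in $(-\frac\pi2,\frac\pi2)$. In particular, every domain wall is a rotation of $\w_s$. Conversely, $\w_s$ is a local minimizer by~(iv), since $H^1$ perturbations do not change the limits at $\pm\infty$. It is thus a domain wall, and (i) is proved.

If $s$ is even, then $x\mapsto-\theta_s(-x)$ is a profile, and uniqueness gives~(iii).
\end{proof}

\subsection{Decay of the solution}

\begin{proof}[Proof of Theorem~\ref{th:main} (ii)]
Write $\theta=\theta_s$. By~\eqref{eq:p}, $\int_{-a}^a s(p^2-1)\sin\theta\diff x=0$. The weight $s(p^2-1)$ is non-negative and not identically zero, so the zero $x_0$ of $\theta$ lies in $(-a,a)$.

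The function $u:=\theta_*^{-1}\circ\theta$ satisfies $u(x_0)=0$ and $u'=p\ge1$. Hence $|u(x)|\ge|x-x_0|$, and~\eqref{eq:star} yields
\begin{equation*}
\frac\pi2-|\theta(x)|=2\arctan e^{-|u(x)|}\le2\,e^{-|x-x_0|}.
\end{equation*}
This implies~\eqref{eq:decayC}, because $\int_0^{|x|}\frac{\diff y}{s(y)}\le|x|-a+\frac a{s_0}\le|x-x_0|+\frac a{s_0}$.

For the lower bound, \eqref{eq:p} shows that $sp$ is non-increasing on $(-\infty,x_0]$ and non-decreasing on $[x_0,\infty)$. It equals $1$ near $\pm\infty$, so $sp\le1$. Next, \eqref{eq:ode} gives $|(\log(s\theta'))'|=|\sin\theta|/p\le1$, while $(s\theta')(x_0)=(sp)(x_0)\ge s_0$. Therefore
\begin{equation*}
\frac\pi2-|\theta|\;\ge\;\cos\theta\;\ge\;sp\cos\theta\;=\;s\theta'\;\ge\;s_0\,e^{-|x-x_0|}.\qedhere
\end{equation*}
\end{proof}

\begin{remark}[Estimate~\eqref{eq:decayC} fails with $C=\pi$]\label{rem:false}
Let $s_0\in(0,1)$ be arbitrary, let $L\ge1$, and choose $\sigma\in\mathscr{A}_{L+1}$ equal to $s_0$ on $[-L,L]$. The translate $s:=\sigma(\cdot-L)$ belongs to $\mathscr{U}_{2L+1}$. Its profile is $\theta_\sigma(\cdot-L)$, which vanishes at $x=L$ by~(iii). At this point, \eqref{eq:decayC} reads
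\begin{equation*}
\frac\pi2\le C\,e^{-L/s_0},
\end{equation*}
which is false for $C=\pi$, as $e^{-L/s_0}<e^{-1}<\frac12$. Symmetry does not help: for the even notch $\sigma$ itself, \eqref{eq:decay} and~\eqref{eq:decayC} at $x=L$ force $C\ge s_0\,e^{L(1/s_0-1)}$, which is unbounded as $L\to\infty$.

The argument in~\cite{CCFGP} ends by applying Gr\"onwall's lemma to the inequality $f'\le f/s$ on $(-\infty,0]$, where $f=\frac\pi2+\theta_s$. Integrated from $x$ to $0$, this inequality bounds $f(x)$ from below rather than from above.
\end{remark}

\end{document}
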